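\documentclass[a4paper]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bydef}{\stackrel{\textnormal{\tiny def}}{=}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\arsinh}{arsinh}

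\title{Convergence of the Kleiser--Schumann and Kim--Moin--Moser methods for the 3D Navier--Stokes equations via $\ell^1$ resolvent estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper proves the convergence of the two classical algorithms for the direct simulation of channel flow, the Fourier--Chebyshev tau methods of Kleiser--Schumann and of Kim--Moin--Moser. The main ingredient is a resolvent estimate for their discrete Stokes operators in the $\ell^1$ norm of the Fourier--Chebyshev coefficients, which is uniform in the polynomial degree and in the wave number. It takes the place of the energy identity, which these methods do not inherit. As a consequence, for the time-dependent 3D Navier--Stokes equations, the computed velocity and its gradient converge uniformly on every compact time interval on which the strong solution exists, with spectral accuracy for smooth solutions. The result holds with or without dealiasing and includes Crank--Nicolson/Adams--Bashforth time stepping. No relation between the Fourier cutoffs, the Chebyshev degree and the time step is required.
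\end{abstract}

\begin{center}
{\bf \small Mathematics Subject Classification (2020)} \\ \vspace{.05cm}
{\small 65M70 $\cdot$ 65M12 $\cdot$ 65M15 $\cdot$ 76M22 $\cdot$ 35Q30}
\end{center}

\section{Introduction}

Direct numerical simulation of the flow between two parallel walls is one of the main sources of what is known about transition and wall turbulence. Since the 1980s, much of it has been carried out with the algorithm of Kleiser and Schumann \cite{KS} or with that of Kim, Moin and Moser \cite{KMM} (see \cite[\S 7.3]{CHQZ} and \cite{MKM,VT}). Both use Fourier series along the walls and Chebyshev series across the channel, and both impose the equations by the tau method. To the best of our knowledge, it has remained an open problem whether they converge. The difficulty is that the tau equations are orthogonality relations for the Chebyshev weight. For this weight, pressure gradients are not orthogonal to solenoidal fields, and the usual energy argument breaks down. In fact, the most direct Chebyshev tau discretization of the Stokes problem has eigenvalues with large positive real part \cite{GO,CW}. A substantial theory is available for neighbouring schemes. It includes the analysis of the Kleiser--Schumann algorithm with Legendre polynomials \cite{CSL,SL}, Galerkin and collocation methods for steady problems \cite{BMM,MM,BCM,PQS}, other Fourier--Legendre and Fourier--Chebyshev schemes for unsteady problems \cite{LiGuo,GuoLi,LGC}, and the study of the spectra of one-dimensional collocation and tau operators \cite{GL,CCW,CW,BFLV}.

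We consider the initial value problem
\begin{equation}\label{eq:NS}
\partial_t u-\nu\Delta u+B(u)+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{y=\pm1}=0,\qquad u(0)=u_0,
\end{equation}
where $\nu>0$ and $(x_1,x_2,y)\in\Omega\bydef(\R/L_1\Z)\times(\R/L_2\Z)\times(-1,1)$. The nonlinearity is $B(u)=u\cdot\nabla u$ or $B(u)=(\nabla\times u)\times u$, with the corresponding pressure, and a prescribed mean pressure gradient is included in $f$. We measure functions by the $\ell^1$ norm $\|\cdot\|_0$ of their Fourier--Chebyshev coefficients, and we write $\|\cdot\|_1$ for the norm that also includes the first derivatives. Each algorithm defines a projection $\bP_\bN$ onto the discrete solenoidal fields that vanish on the walls, and hence a discrete Stokes operator $A_\bN=\bP_\bN\Delta$. Our central result (Theorem~\ref{th:resolvent}) is that, once the Chebyshev degree $N$ exceeds a threshold depending only on $L_1$ and $L_2$,
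\begin{equation}\label{eq:intro}
\|(\lambda-A_\bN)^{-1}\bP_\bN g\|_r\le\frac{C\,\|g\|_0}{(1+|\lambda|)^{1-r/2}},\qquad \re\lambda\ge0,\quad r\in\{0,1\},
\end{equation}
with $C$ independent of the resolution. This estimate has two uses. It shows that $A_\bN$ generates an analytic semigroup uniformly in the resolution, so that neither algorithm has spurious unstable modes at any wave number. It also gains one derivative in a Banach algebra in which aliasing does not increase norms, which is all that is needed to control the nonlinear term. We deduce that both algorithms converge in $C^1$ for as long as the strong solution of \eqref{eq:NS} exists, in semi-discrete form (Theorem~\ref{th:semi}) and in fully discrete form (Theorem~\ref{th:full}).

To prove \eqref{eq:intro}, we take the classical view that a tau solution solves exactly a problem whose right-hand side contains a few extra terms, and we bound these terms. At wave number $\kappa$ the Stokes resolvent problem factors into the operators $D\pm\kappa$ and $D\pm\mu$, where $D=d/dy$ and $\mu^2=\kappa^2+\lambda$. After one integration, each factor acts on Chebyshev coefficients as a tridiagonal matrix that is not diagonally dominant. For real $m$, Cadiot and Lessard \cite{CL} proved that the inverse of $D+m$ nevertheless has $\ell^1$ norm $O(1/m)$, in their work on the rigorous time integration of parabolic equations. We need this bound for $m$ in a sector, together with estimates for the growing solution of the same three-term recurrence. These control the tau terms when $|\mu|$ is small compared with $N^2$. Larger $|\mu|$ are handled by a theorem of Csordas, Charalambides and Waleffe \cite{CCW} if $\kappa$ is small compared with $N^2$, and by the non-vanishing of two explicit entire functions otherwise.

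The closest earlier results are of two kinds. Canuto and Sacchi Landriani \cite{CSL} proved stability and error estimates for the Fourier--Legendre version of the Kleiser--Schumann algorithm for the Stokes problem (see \cite{SL} for the nonlinear equations). There the weight is constant and the difficulty described above is absent. For Chebyshev polynomials, Gottlieb and Orszag \cite[p.~145]{GO} proved that a modified tau method is stable for the even solutions of the model $v_{tyy}=v_{yyyy}$. Charalambides and Waleffe \cite{CW} proved that the discrete eigenvalues of this model are real and negative, for a family of methods that contains the limits as $\kappa\to0$ of both algorithms. The present paper goes from this one-dimensional model to all wave numbers, from the location of eigenvalues to uniform resolvent bounds, and from there to the nonlinear three-dimensional problem.

In Section~\ref{sec:setup} we describe the two algorithms and derive their stability and consistency from the resolvent estimate. That estimate is proved in Section~\ref{sec:resolvent}, and Section~\ref{sec:applications} contains the convergence theorems. The two entire functions are studied in the Appendix. None of the proofs relies on a computer.

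\section{Set-up, Stability and Consistency}\label{sec:setup}

We begin by fixing the function spaces. In Section~\ref{ssec:schemes} we write both algorithms in a common form. Section~\ref{ssec:stability} shows that the resolvent estimate reduces the nonlinear error to a linear one, and Section~\ref{ssec:consistency} provides the tools for estimating the latter. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $L_1$ and $L_2$.

Let $P_n$ be the space of polynomials of degree at most $n$, and let $T_j$ be the Chebyshev polynomials. Denote by $\cW$ the space of functions $g=\sum_{j\ge0}g_jT_j$ on $[-1,1]$ with $\|g\|\bydef\sum_j|g_j|<\infty$. It is a Banach algebra, $\sup|g|\le\|g\|\le C\|g\|_{C^1}$, and the reflection $y\mapsto-y$ is an isometry. We recall that
\begin{equation}\label{eq:cheb}
\frac{T_{j+1}'}{j+1}-\frac{T_{j-1}'}{j-1}=2T_j\quad(j\ge2),\qquad\qquad
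\|T_j^{(i)}\|=T_j^{(i)}(1)=\prod_{l=0}^{i-1}\frac{j^2-l^2}{2l+1}\le j^{2i}.
\end{equation}
The wave vectors $k$ range over $\frac{2\pi}{L_1}\Z\times\frac{2\pi}{L_2}\Z$. We write $\kappa=|k|$ and let $\kappa_0$ be the smallest positive value of $\kappa$. For $v=\sum_kv_k(y)e^{ik\cdot x}=\sum_{k,j}v_{k,j}T_j(y)e^{ik\cdot x}$, define
\[
\|v\|_0\bydef\sum_k\|v_k\|,\qquad \|v\|_r\bydef\sum_{|\alpha|\le r}\|\partial^\alpha v\|_0,
\]
with a further sum over the components for vector fields. Let $X^r$ be the corresponding Banach space of vector fields. Then $C^\infty(\overline\Omega)\subset X^r\subset C^r(\overline\Omega)$, and the algebra property gives
\begin{equation}\label{eq:B}
\|B(v)-B(w)\|_0\le C(\|v\|_1+\|w\|_1)\|v-w\|_1 .
\end{equation}

\subsection{The two algorithms}\label{ssec:schemes}

A resolution is a triple $\bN=(M_1,M_2,N)$ with $N\ge5$. We set $M=\min(M_1,M_2)$, and $\bN\to\infty$ means $\min(M,N)\to\infty$. Define
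\begin{gather*}
\Pi_\bN\bydef\spn\{T_j(y)e^{ik\cdot x}:\ |k_1|\le M_1,\ |k_2|\le M_2,\ j\le N\},\qquad X_\bN\bydef\Pi_\bN^3,\\
V_\bN\bydef\{v\in X_\bN:\ \operatorname{div}v=0,\ v|_{y=\pm1}=0\}.
\end{gather*}
The forcing and the nonlinear term are brought into $X_\bN$ by a projection $\cI_\bN:X^0\to X_\bN$, about which we only assume that $\|\cI_\bN g\|_0\le\|g\|_0$. This covers truncation (full dealiasing), interpolation on the Fourier--Gauss--Lobatto grid (no dealiasing), and interpolation on a finer such grid followed by truncation. Indeed, each of these maps a basis function to a basis function or to zero.

For a mode $k\ne0$ of a field $v=(v_1,v_2,v_3)$, where $v_3$ is the wall-normal component, we drop the index $k$ and set
\[
v^\parallel\bydef\frac{k_1v_1+k_2v_2}{\kappa},\qquad v^\perp\bydef\frac{k_1v_2-k_2v_1}{\kappa},\qquad \cC v\bydef\kappa v_3+iDv^\parallel .
\]
The modes $k\neq0$ of the fields in $V_\bN$ are parametrized by $v^\perp,\psi\in P_N$, where
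\begin{equation}\label{eq:stream}
v_3=\kappa\psi,\quad v^\parallel=i\psi',\quad \cC v=(\kappa^2-D^2)\psi,\qquad v^\perp(\pm1)=\psi(\pm1)=\psi'(\pm1)=0 .
\end{equation}
For $k=0$ we have $v_3=0$, while $v_1,v_2\in P_N$ vanish at $\pm1$.

Both algorithms compute $u_\bN(t)\in V_\bN$. Let $H\bydef\cI_\bN(f-B(u_\bN))$, and let $\equiv$ denote equality of all Chebyshev coefficients of index at most $N-2$. The \emph{Kleiser--Schumann method} (KS), including its tau correction, is an algorithm for solving
\begin{equation}\label{eq:KS}
\partial_tu_\bN-\nu\Delta u_\bN+\nabla p_\bN\equiv H,\qquad p_\bN(t)\in\Pi_\bN
\end{equation}
(see \cite[\S7.3]{CHQZ}). The \emph{Kim--Moin--Moser method} (KMM) advances, for each $k\ne0$, the wall-normal velocity $v=u_{\bN,3}$, the wall-normal vorticity $\eta=i\kappa u_\bN^\perp$ and an auxiliary polynomial $\phi\in P_N$. With $L=D^2-\kappa^2$, its equations are
\begin{equation}\label{eq:KMM}
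\partial_t\phi-\nu L\phi\equiv-\kappa\,\cC H,\qquad Lv\equiv\phi,\qquad \partial_t\eta-\nu L\eta\equiv i\kappa H^\perp .
\end{equation}
For $k=0$ it uses the two horizontal components of \eqref{eq:KS}.

The two methods differ only through the two-dimensional spaces
\begin{equation}\label{eq:Z}
\cZ_n\bydef\spn\{T_n,T_{n-1}'\}\quad\text{(KS)},\qquad\qquad \cZ_n\bydef\spn\{T_n,T_n''\}\quad\text{(KMM)},
\end{equation}
whose elements have the parity of $n$. To see this, let $\cR_\bN$ be the space of all $w\in X_\bN$ such that $w_1\equiv w_2\equiv0$ in the mode $k=0$, and $w^\perp\equiv0$ and $\cC w\in\cZ_{N-1}\oplus\cZ_N$ in every mode $k\ne0$.

\begin{lemma}\label{lem:residual}
Each method is equivalent to
\begin{equation}\label{eq:scheme}
u_\bN\in V_\bN,\qquad \partial_tu_\bN-\nu\Delta u_\bN-H\in\cR_\bN .
\end{equation}
Moreover, $\nabla\Pi_\bN\subset\cR_\bN$ and $\dim V_\bN+\dim\cR_\bN=\dim X_\bN$.
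\end{lemma}

\begin{proof}
Let $w$ be the residual in \eqref{eq:scheme}. For $k\ne0$, the map $w\mapsto(w^\perp,\cC w)$ sends $P_N^3$ onto $P_N^2$, and its kernel consists exactly of the gradients. It sends the fields with $w\equiv0$ onto
\[
\spn\{T_{N-1},T_N\}\times\spn\{T_{N-1},T_N,T_{N-1}',T_N'\},
\]
and by \eqref{eq:cheb} the second factor is $\cZ_{N-1}\oplus\cZ_N$ for KS. For $k=0$, equation \eqref{eq:KS} puts no condition on $w_3$, because $DP_N=P_{N-1}$. This proves the equivalence for KS.

For KMM, the second equation of \eqref{eq:KMM} means that $\phi=Lv+a_{N-1}T_{N-1}+a_NT_N$ for some numbers $a_{N-1},a_N$. Since $Lv=-\kappa\,\cC u_\bN$, the first equation becomes $\kappa\,\cC w\equiv-\nu(a_{N-1}T_{N-1}''+a_NT_N'')$. The third equation is $w^\perp\equiv0$.

Finally, in each mode the dimension of $V_\bN$ and the codimension of $\cR_\bN$ are both $2N-4$ if $k\neq0$, and both $2N-2$ if $k=0$.
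\end{proof}

\subsection{From the resolvent estimate to nonlinear stability}\label{ssec:stability}

We will show in Theorem~\ref{th:resolvent} that there is $N_0$ such that, for $N\ge N_0$, $\re\lambda\ge0$, $v\in V_\bN$ and $g\in X_\bN$,
\begin{equation}\label{eq:key}
\lambda v-\Delta v-g\in\cR_\bN\quad\Longrightarrow\quad(1+|\lambda|)\|v\|_0+(1+|\lambda|)^{1/2}\|v\|_1\le C\|g\|_0 .
\end{equation}
For the rest of this section we take $N\ge N_0$ and draw the consequences of \eqref{eq:key}.

\begin{lemma}\label{lem:semigroup}
We have $X_\bN=V_\bN\oplus\cR_\bN$. Let $\bP_\bN$ be the projection onto $V_\bN$ along $\cR_\bN$, let $A_\bN\bydef\bP_\bN\Delta|_{V_\bN}$, and let $S_\bN(t)\bydef e^{\nu tA_\bN}\bP_\bN\cI_\bN$. There are $\omega>0$ and $\theta\in(\frac\pi2,\pi)$, independent of $\bN$, such that for $g\in X^0$, $r\in\{0,1\}$, $|\arg(\lambda+\omega)|\le\theta$ and $t>0$,
\begin{equation}\label{eq:semigroup}
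\|(\lambda-A_\bN)^{-1}\bP_\bN\cI_\bN g\|_r\le\frac{C\|g\|_0}{(1+|\lambda|)^{1-r/2}},\qquad
\|S_\bN(t)g\|_r\le\frac{Ce^{-\omega\nu t}}{(\nu t)^{r/2}}\|g\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
If $v\in V_\bN\cap\cR_\bN$, then \eqref{eq:key} with $g=-\Delta v$ and $\lambda\to\infty$ gives $v=0$. The direct sum follows from Lemma~\ref{lem:residual}. For $\re\lambda\ge0$, \eqref{eq:key} says that $\lambda-A_\bN$ is injective and that the first bound holds. By a Neumann series, this bound extends to the discs of radius $c(1+|\lambda|)$ centred at the points $\lambda\in i\R$, and hence to a sector of the stated form. The second bound follows from the usual contour integral for an analytic semigroup \cite[\S\S1.7, 2.5]{Pazy}.
\end{proof}

In particular, \eqref{eq:scheme} is the ordinary differential equation $\partial_tu_\bN=\nu A_\bN u_\bN+\bP_\bN\cI_\bN(f-B(u_\bN))$. Given $u\in C([0,T];X^1)$ and $f\in C([0,T];X^0)$, set $F\bydef f-B(u)$. We compare $u_\bN$ with
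\begin{equation}\label{eq:utilde}
\tilde u_\bN(t)\bydef u_\bN(0)+\int_0^tS_\bN(t-s)\big(\nu\Delta u_\bN(0)+F(s)\big)\,ds,
\end{equation}
which solves the linear equation $\partial_t\tilde u_\bN=\nu A_\bN\tilde u_\bN+\bP_\bN\cI_\bN F$ with the same initial value. We write $C_T$ for constants that may also depend on $T$, $\nu$ and $\sup_{[0,T]}\|u\|_1$.

\begin{lemma}\label{lem:nonlinear}
Let $d\bydef\sup_{[0,T]}\|\tilde u_\bN-u\|_1$. There is $C_T\ge1$ such that, if $C_Td<1$, then $u_\bN$ exists on $[0,T]$ and $\sup_{[0,T]}\|u_\bN-u\|_1\le C_Td$.
\end{lemma}

\begin{proof}
Let $\epsilon(t)=\|u_\bN(t)-u(t)\|_1$. We have $u_\bN(t)-\tilde u_\bN(t)=\int_0^tS_\bN(t-s)(B(u)-B(u_\bN))\,ds$. As long as $\epsilon\le1$, \eqref{eq:B} and \eqref{eq:semigroup} give
\[
\epsilon(t)\le d+C_T\int_0^t(t-s)^{-1/2}\epsilon(s)\,ds .
\]
By H\"older's inequality $\epsilon(t)^3\le4d^3+C_T\int_0^t\epsilon^3$, and Gronwall's lemma yields $\epsilon\le C_Td$. If this bound is less than $1$, then $\epsilon$ never reaches $1$ and the solution extends to $[0,T]$.
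\end{proof}

\subsection{Consistency}\label{ssec:consistency}

Call a vector field \emph{admissible} if it is smooth on $\overline\Omega$, solenoidal, and zero on the walls.

\begin{lemma}\label{lem:approx}
There is a linear map $\cQ_\bN$ from the admissible fields to $V_\bN$ such that
\[
\|v-\cQ_\bN v\|_2\le C\sum(1+|k|+j)^6|v_{k,j}|,
\]
where the sum is over the indices $(k,j)$ that do not occur in $\Pi_\bN$. In particular, the left-hand side is $O(M^{-s}+N^{-s})$ for every $s$.
\end{lemma}

\begin{proof}
Discard the Fourier modes that do not occur in $\Pi_\bN$. In each remaining mode $k\ne0$, truncate $v^\perp$ and $v_3$ at degree $N$. Restore the boundary conditions by subtracting, respectively, the linear and the cubic Hermite interpolant of the truncation at $\pm1$, and then define the parallel component by $v^\parallel=iv_3'/\kappa$. For $k=0$, treat $v_1$ and $v_2$ like $v^\perp$. The boundary data of a truncation are the negatives of those of the discarded tail, so the bound follows from \eqref{eq:cheb}.
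\end{proof}

Let $\bP$ be the Leray projection of $L^2(\Omega)$, let $A=\bP\Delta$ be the Stokes operator with no-slip conditions, and let $S(t)\bydef e^{\nu tA}\bP$. Let $\Gamma$ be the union of the rays $\arg\lambda=\pm\theta$, oriented upwards.

\begin{lemma}\label{lem:linear}
For $g\in X^0$ and $\lambda\in\Gamma$, we have $(\lambda-A_\bN)^{-1}\bP_\bN\cI_\bN g\to(\lambda-A)^{-1}\bP g$ in $X^1$ as $\bN\to\infty$. Moreover, $\|S(t)g\|_1\le C(\nu t)^{-1/2}\|g\|_0$, and for every $G\in C([0,T];X^0)$,
\[
\sup_{t\le T}\Big\|\int_0^t\big(S_\bN(t-s)-S(t-s)\big)G(s)\,ds\Big\|_1\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Suppose first that $g$ is smooth. Then $v=(\lambda-A)^{-1}\bP g$ is admissible, and $g=(\lambda-\Delta)v+\nabla p$ with $p$ smooth. Let $w=\cQ_\bN v$ and let $q\in\Pi_\bN$ be the truncation of $p$. Since $\bP_\bN\nabla q=0$,
\[
(\lambda-A_\bN)^{-1}\bP_\bN\cI_\bN g-w=(\lambda-A_\bN)^{-1}\bP_\bN\cI_\bN\big((\lambda-\Delta)(v-w)+\nabla(p-q)\big),
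\]
and this tends to zero in $X^1$ by \eqref{eq:semigroup} and Lemma~\ref{lem:approx}. The first claim follows by density, because the bounds \eqref{eq:semigroup} are uniform and $X^0\subset L^2$.

Now multiply the resolvents by $e^{\nu t\lambda}/(2\pi i)$ and integrate over $\Gamma$. Dominated convergence gives $S_\bN(t)g\to S(t)g$ in $X^1$ for each $t>0$, and hence the bound on $S(t)$. The convergence is uniform for $g$ in a compact set. The last quantity in the statement is at most $\int_0^T\sup_s\|(S_\bN(t)-S(t))G(s)\|_1\,dt$, which tends to zero by dominated convergence.
\end{proof}

\section{Proof of the resolvent estimate}\label{sec:resolvent}

This section establishes \eqref{eq:key}, one Fourier mode at a time. Section~\ref{ssec:tridiagonal} deals with the operator $D+m$, and Section~\ref{ssec:bvp} deduces estimates for the exact boundary value problems. Section~\ref{ssec:endpoint} studies the functionals that express that a solution is a polynomial. In Section~\ref{ssec:tau} we combine these results to bound the tau terms.

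\subsection{The inverse of \boldmath$D+m$\unboldmath}\label{ssec:tridiagonal}

Let $\Sigma\bydef\{m\ne0:|\arg m|\le\pi/3\}$. For $m\in\Sigma$, the quantity $|j^2+m^2|$ is comparable to $(j+|m|)^2$. Set $\xi_j\bydef\int_0^j\arsinh(s/m)\,ds$. We use Debye's expansions of the modified Bessel functions (\cite[Ch.~10, \S\S7--8]{Olver}, \cite[\S10.41]{DLMF}) in the following form: as $j\to\infty$, uniformly for $m\in\Sigma$,
\begin{equation}\label{eq:debye}
e^{-m}I_j(m)=\frac{e^{-\xi_j}\,(1+O(1/j))}{\sqrt{2\pi}\,(j^2+m^2)^{1/4}},\qquad
e^{m}K_j(m)=\sqrt{\frac\pi2}\,\frac{e^{\xi_j}\,(1+O(1/j))}{(j^2+m^2)^{1/4}} .
\end{equation}
Together with the behaviour of $I_j$ and $K_j$ at $0$ and at $\infty$ for fixed $j$, this gives
\begin{equation}\label{eq:debye2}
|e^{-m}I_j(m)|\le\frac{Ce^{-\re\xi_j}}{(j+|m|)^{1/2}},\qquad |e^{m}K_j(m)|\le\frac{Ce^{\re\xi_j}}{(j+|m|)^{1/2}}
\end{equation}
for all $m\in\Sigma$ and $j\ge1$, and also for $j=0$ if $|m|\ge1$. If $\re x>0$, then $\re\arsinh x\ge\arsinh\re x$, because $\re\sinh(a+ib)\le\sinh a$ for $a\geq0$. Since $\re(s/m)\ge s/(2|m|)$ and $\arsinh$ is concave on $[0,\infty)$, we obtain
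\begin{equation}\label{eq:xi}
\re(\xi_j-\xi_i)\ge\frac{j-i}{2}\arsinh\frac{j}{2|m|}\ge c\,\frac{(j-i)\,j}{j+|m|},\qquad 0\le i\le j .
\end{equation}

Define
\[
J_mg(y)\bydef\int_{-1}^ye^{-m(y-s)}g(s)\,ds,\qquad \tilde J_mg(y)\bydef\int_y^1e^{-m(s-y)}g(s)\,ds .
\]
The operator $J_0$ is bounded on $\cW$ by \eqref{eq:cheb}, and $J_mg=e^{-my}J_0(e^{my}g)$. Hence $J_m$, and by reflection $\tilde J_m$, is an entire function of $m$ with values in the bounded operators on $\cW$. For real $m$ the next lemma is due to Cadiot and Lessard \cite[\S3]{CL}, who obtain explicit constants. Our proof estimates the inverse of the same tridiagonal operator.

\begin{lemma}\label{lem:volterra}
For all $m\in\Sigma$, we have $\|e^{m(\pm y-1)}\|\le C$ and $\|J_m\|=\|\tilde J_m\|\le C/(1+|m|)$.
\end{lemma}

\begin{proof}
By the preceding remarks we may assume that $|m|\ge1$. The expansion $e^{my}=I_0(m)+2\sum_{i\ge1}I_i(m)T_i$, combined with \eqref{eq:debye2} and \eqref{eq:xi}, gives
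\[
\|e^{m(\pm y-1)}\|\le C|m|^{-1/2}\sum_{i\ge0}e^{-ci^2/(i+|m|)}\le C .
\]
Fix $j\ge1$. By \eqref{eq:cheb}, a function $w=w_0+2\sum_{i\ge1}w_iT_i$ with rapidly decreasing coefficients solves $w'+mw=T_j'$ if
\begin{equation}\label{eq:tridiagonal}
mw_{i-1}+2iw_i-mw_{i+1}=j\delta_{ij},\qquad i\ge1 .
\end{equation}
The homogeneous recurrence has the solutions $K_i(m)$ and $(-1)^iI_i(m)$, and $m(I_jK_{j+1}+I_{j+1}K_j)=1$. Therefore \eqref{eq:tridiagonal} is solved by
\[
w_i=jI_j(m)K_i(m)\quad(i\le j),\qquad\qquad w_i=(-1)^{i-j}jK_j(m)I_i(m)\quad(i\ge j).
\]
Let $\ell=(j+|m|)/j$, so that $1\le\ell\le2|m|$ and $(j+|m|)/(i+|m|)\le1+2|i-j|/\ell$. Then \eqref{eq:debye2} and \eqref{eq:xi} give
\[
|w_i|\le\frac C\ell\Big(1+\frac{2|i-j|}{\ell}\Big)^{1/2}e^{-c|i-j|/\ell},
\]
and consequently $\|w\|\le C$. For $j=0$ take $w=0$. In both cases $v=(T_j-w)/m$ satisfies $v'+mv=T_j$, so $J_mT_j=v-v(-1)e^{-m(y+1)}$ has norm at most $C/|m|$. As $\|J_m\|=\sup_j\|J_mT_j\|$, this proves the lemma.
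\end{proof}

\subsection{The exact boundary value problems}\label{ssec:bvp}

\begin{lemma}\label{lem:bvp2}
Let $\mu\ne0$ with $|\arg\mu|\le\pi/4$. If $\mu^2v-v''=g\in\cW$ and $v(\pm1)=0$, then
\[
(1+|\mu|)^2\|v\|+(1+|\mu|)\|v'\|\le C\|g\| .
\]
\end{lemma}

\begin{proof}
For $|\mu|\le1$, the number $-\mu^2$ stays away from the Dirichlet eigenvalues of $-D^2$, so $\|v\|_{C^2}\le C\sup|g|$, which suffices. For $|\mu|\ge1$, write
\[
v=\frac{J_\mu g+\tilde J_\mu g}{2\mu}+a_+e^{\mu(y-1)}+a_-e^{-\mu(y+1)} .
\]
The derivative of the first term is $\frac12(\tilde J_\mu g-J_\mu g)$. The boundary conditions form a system for $a_\pm$ with determinant $1-e^{-4\mu}$. Lemma~\ref{lem:volterra} now gives $|a_\pm|\le C\|g\|/|\mu|^2$ and the claim.
\end{proof}

For the fourth-order problem we always assume that
\begin{equation}\label{eq:parameters}
\kappa\ge\kappa_0,\qquad \re\mu^2\ge\kappa^2,\qquad\re\mu>0,\qquad\mu\ne\kappa .
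\end{equation}
Then $\re\mu\ge\kappa$, $|\arg\mu|<\pi/4$ and $|\mu+\kappa|\ge|\mu|$. Define
\[
\cA\bydef(\kappa^2-D^2)(\mu^2-D^2),\qquad \|\psi\|_*\bydef|\mu|^2\big(\kappa\|\psi\|+\|\psi'\|\big)+|\mu|\,\|\psi''\| ,
\]
and $\cD\bydef\{m\in\Sigma:\kappa/2\le|m|\le2|\mu|\}$. We write $G[a,b]=(G(a)-G(b))/(a-b)$ for divided differences. If $G$ is holomorphic near $\cD$, with values in a Banach space, then
\begin{equation}\label{eq:dd}
\|G[\kappa,\mu]\|\le\frac8{|\mu|}\sup_\cD\|G\| .
\end{equation}
Indeed, if $|\mu|\ge2\kappa$ then $|\mu-\kappa|\ge|\mu|/2$. If $|\mu|<2\kappa$, we apply Cauchy's estimate on the discs of radius $\kappa/4$ centred on the segment $[\kappa,\mu]$, which lie in $\cD$ because $\sin(\pi/12)>1/4$.

\begin{lemma}\label{lem:bvp4}
Assume \eqref{eq:parameters}. Let $\psi,g_0,g_2$ be polynomials of one parity and let $g_1$ be a polynomial of the opposite parity. If $\psi(1)=\psi'(1)=0$ and
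\begin{equation}\label{eq:bvp4}
\cA\psi=\kappa g_0+g_1'+\mu^{-1}g_2'',
\end{equation}
then $\|\psi\|_*\le C(\|g_0\|+\|g_1\|+\|g_2\|)$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|g_0\|+\|g_1\|+\|g_2\|\le1$. Let $G_r(m)=\frac12m^{r-1}(\tilde J_m+(-1)^rJ_m)$ and $\cG=-G_0[\kappa,\mu]/(\mu+\kappa)$. From $DJ_m=1-mJ_m$ and $D\tilde J_m=m\tilde J_m-1$ we find
\[
\cA\cG=1,\qquad D^r\cG=-\frac{G_r[\kappa,\mu]}{\mu+\kappa}\quad(0\le r\le3),\qquad D^4\cG=1+(\kappa^2+\mu^2)D^2\cG-\kappa^2\mu^2\cG .
\]
Lemma~\ref{lem:volterra} and \eqref{eq:dd} give $\|D^r\cG\|\le C(\kappa^{r-2}+|\mu|^{r-2})/|\mu|^2$ for $0\le r\le4$. Hence $\psi_0=\kappa\cG g_0+D\cG g_1+\mu^{-1}D^2\cG g_2$ solves \eqref{eq:bvp4}, has the parity of $\psi$, and satisfies $\|\psi_0\|_*\le C$.

According to the parity, let $\chi_m=\cosh(my)/\cosh m$ or $\chi_m=\sinh(my)/\sinh m$, and let $d(m)=\chi_m'(1)$. By Lemma~\ref{lem:volterra}, $\|D^r\chi_m\|\le C|m|^r$ on $\cD$ for $0\le r\le2$. By \eqref{eq:dd},
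\begin{equation}\label{eq:chi}
\|D^r(\chi_\mu-\chi_\kappa)\|\le C|\mu-\kappa|\,|\mu|^{r-1} .
\end{equation}
The partial fraction expansions of $m\tanh m$ and $m\coth m$ give
\[
\frac{d(\mu)-d(\kappa)}{\mu^2-\kappa^2}=\sum_{l\ge1}\frac{2\omega_l^2}{(\kappa^2+\omega_l^2)(\mu^2+\omega_l^2)},\qquad \omega_l=\pi(l-\tfrac12)\ \text{ or }\ \omega_l=\pi l .
\]
All the terms lie in one closed quadrant, so the modulus of the sum is at least $c\sum_l\omega_l^2(|\mu|^2+\omega_l^2)^{-2}\ge c/|\mu|$. Thus $|d(\mu)-d(\kappa)|\ge c|\mu-\kappa|$. The function $\psi-\psi_0$ is a combination of $\chi_\kappa$ and $\chi_\mu$, and the boundary conditions give
\[
\psi=\psi_0-\psi_0(1)\chi_\kappa-\frac{\psi_0'(1)-d(\kappa)\psi_0(1)}{d(\mu)-d(\kappa)}\,(\chi_\mu-\chi_\kappa).
\]
Since $\kappa|\psi_0(1)|+|\psi_0'(1)|\le C|\mu|^{-2}$ and $d(\kappa)\le C\kappa$, the claim follows from \eqref{eq:chi}.
\end{proof}

\subsection{Analysis of the endpoint functionals}\label{ssec:endpoint}

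For a polynomial $q$ and $m\ne0$, define
\[
\br q_m\bydef\sum_{i\ge0}\frac{q^{(i)}(1)}{m^i},\qquad\qquad\Phi_j(m)\bydef\br{T_j}_m .
\]
Directly from the definition,
\begin{equation}\label{eq:shift}
\br{q'}_m=m\big(\br q_m-q(1)\big).
\end{equation}
For $\re m>0$, integration by parts gives $\br q_m=m\int_1^\infty e^{-m(y-1)}q\,dy$ and $\br q_{-m}=m\int_{-\infty}^1e^{m(y-1)}q\,dy$. If $q(-y)=\pm q(y)$, splitting the second integral at $-1$ yields
\begin{equation}\label{eq:reflection}
\br q_{-m}=m\int_{-1}^1e^{m(y-1)}q\,dy\pm e^{-2m}\br q_m .
\end{equation}

When $|m|$ is small compared with $n^2$, the number $\Phi_n(m)$ is governed by the growing solution of \eqref{eq:tridiagonal}. Part (c) below is a complex analogue of the enclosure of the pivots of that matrix in \cite[\S3.3]{CL}.

\begin{lemma}\label{lem:ratio}
Let $\gamma(m)\bydef|m|/(n+|m|)$. For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $n_0$ such that, for $n\ge n_0$ and $m\in\Sigma$ with $|m|\le\delta n^2$,
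\begin{enumerate}
\item[\rm(a)] $\Phi_n(m)\neq0$ and $|1/\Phi_n(m)|\le\varepsilon\gamma(m)$;
\item[\rm(b)] $|\Phi_j(m)/\Phi_n(m)|\le C\gamma(m)$ for $0\le j<n$, with $C$ independent of $\varepsilon$;
\item[\rm(c)] $\displaystyle\Big|\frac{\Phi_{n-1}(m)}{\Phi_n(m)}-\frac m{n+\sqrt{n^2+m^2}}\Big|\le\varepsilon\gamma(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_j=je^mK_j(m)$. Integrating by parts and substituting $y=\cosh s$, we get
\[
\Phi_j(m)=1+j\int_0^\infty e^{-m(\cosh s-1)}\sinh(js)\,ds=b_j+1-j\int_0^\infty e^{-m(\cosh s-1)-js}\,ds .
\]
Thus $|\Phi_j(m)-b_j|\le2$. The sequence $j(j+|m|)^{-1/2}e^{\re\xi_j}$ is increasing by \eqref{eq:xi}. For large $n$, \eqref{eq:debye} and \eqref{eq:debye2} therefore give
\[
|b_j|\le C|b_{n-1}|\quad(j<n),\qquad\qquad \min(|b_{n-1}|,|b_n|)\ge c\,(n^{-1}+\delta)^{-1/2}.
\]
On $[n-1,n]$, the derivative of $s\mapsto\arsinh(s/m)$ is $(s^2+m^2)^{-1/2}=O(1/n)$. Hence \eqref{eq:debye} also gives
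\[
\frac{b_{n-1}}{b_n}=e^{-\arsinh(n/m)}\big(1+O(1/n)\big)=\frac m{n+\sqrt{n^2+m^2}}\big(1+O(1/n)\big),
\]
and the modulus of the last fraction is at most $C\gamma(m)$. By taking $\delta$ small and $n_0$ large, we make $|b_{n-1}|$ and $|b_n|$ as large as we wish, so that $\Phi_{n-1}/b_{n-1}$ and $\Phi_n/b_n$ are as close to $1$ as we wish. This proves (c), and it gives $|1/\Phi_n|\le C\gamma(m)/|b_{n-1}|$. Parts (a) and (b) follow.
\end{proof}

When $|m|$ is of order $n^2$ or larger, we rescale. Let $c_0=1$ and $c_i=c_{i-1}/(i-\frac12)$, and define
\[
\varphi_n(x)\bydef\sum_{i\ge0}\Big(\frac2{n^2}\Big)^iT_n^{(i)}(1)\,x^i=E_n(x^2)+x\Theta_n(x^2),\qquad
\varphi(x)\bydef\sum_{i\ge0}c_ix^i=E(x^2)+x\Theta(x^2).
\]
Then $\Phi_n(m)=\varphi_n(n^2/(2m))$. By \eqref{eq:cheb},
\begin{equation}\label{eq:limit}
0\le\Big(\frac2{n^2}\Big)^iT_j^{(i)}(1)\le c_i\quad(j\le n),\qquad\qquad
\lim_{n\to\infty}\Big(\frac2{n^2}\Big)^iT_{j}^{(i)}(1)=c_i\quad(j=n-1,\,n).
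\end{equation}
In particular, $\varphi_n\to\varphi$ locally uniformly, and $|\Phi_j(m)|\le\varphi(n^2/(2|m|))$ for $j\le n$.

By \cite[Theorem 1]{CCW}, whose method goes back to \cite{GL}, all zeros of $\sum_iT_n^{(i)}(1)x^i$ lie in the open left half-plane. By the Hermite--Biehler theorem (see \cite[\S5]{CW}), $E_n$ and $\Theta_n$ then have simple, negative, interlacing zeros. More precisely,
\begin{equation}\label{eq:HB}
E_n(z)=\prod_l\Big(1+\frac z{x_l}\Big),\qquad\frac{\Theta_n(z)}{E_n(z)}=\text{const}+\sum_l\frac{a_l}{z+x_l},\qquad x_l>0,\quad a_l>0 .
\end{equation}
Since $E_n(0)=1$ and $\Theta_n(0)=2$, the location of the zeros implies
\begin{equation}\label{eq:lower}
|E_n(z)|\ge1\quad\text{and}\quad|\Theta_n(z)|\ge2\qquad\text{for }\re z\ge0 .
\end{equation}
Finally, let $\sigma_p(z,\zeta)\bydef\sum_{i+j=p}z^i\zeta^j$, and define the entire functions
\begin{equation}\label{eq:W}
Y_r(z,\zeta)\bydef\sum_{p\ge0}c_{2p+r}\,\sigma_p(z,\zeta),\qquad\qquad W_s\bydef Y_1Y_s-Y_0Y_{s+1} .
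\end{equation}
The following fact is proved in the Appendix.

\begin{lemma}\label{lem:determinants}
The functions $W_1$ and $W_2$ do not vanish when $\zeta\ge0$, $\re z\ge0$ and $|z|\le\zeta$.
\end{lemma}

\subsection{Estimates for the tau terms}\label{ssec:tau}

We start with the second-order problem, where there is a single tau term.

\begin{lemma}\label{lem:tau2}
There is $n_0$ such that the following holds for $n\ge n_0$ and for all $\mu\neq0$ with $|\arg\mu|\le\pi/4$. If $v,f\in P_n$ have the parity of $n$, $v(1)=0$ and $\mu^2v-v''=f+\tau T_n$, then
\[
(1+|\mu|)^2\|v\|+(1+|\mu|)\|v'\|\le C\|f\| .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bvp2}, it suffices to show that $|\tau|\le C\|f\|$. From \eqref{eq:shift},
\begin{equation}\label{eq:endpoint2}
\br f_{\pm\mu}+\tau\Phi_n(\pm\mu)=\pm\mu v'(1),
\end{equation}
and $|\mu v'(1)|\le C(\|f\|+|\tau|)$ by Lemma~\ref{lem:bvp2}. Let $\varepsilon$ and $\delta$ be as in Lemma~\ref{lem:ratio}. If $|\mu|\le\delta n^2$, we take the plus sign and divide by $\Phi_n(\mu)$. This gives $|\tau|\le C\|f\|+C\varepsilon(\|f\|+|\tau|)$, and we fix $\varepsilon$ so small that the last term can be absorbed. If $|\mu|>\delta n^2$, we add the two equations \eqref{eq:endpoint2} and obtain
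\[
|\tau|\,\big|E_n\big(n^4/(4\mu^2)\big)\big|\le\varphi(1/(2\delta))\,\|f\| .
\]
We conclude with \eqref{eq:lower}.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{lem:tau4}
There is $n_0$, depending only on $\kappa_0$, such that the following holds for $n\ge n_0$, for both choices of $\cZ_n$ in \eqref{eq:Z}, and for all $\kappa,\mu$ satisfying \eqref{eq:parameters}. Let $\psi,f_0\in P_n$ have the parity of $n$, and let $f_1\in P_{n+1}$ have the opposite parity. If
\[
\psi(1)=\psi'(1)=0\qquad\text{and}\qquad\cA\psi-\kappa f_0-f_1'\in\cZ_n,
\]
then $\|\psi\|_*\le C(\|f_0\|+\|f_1\|)$.
\end{lemma}

\begin{proof}
Since $T_n\in\cZ_n$, we may remove the $T_n$ term of $f_0$. By \eqref{eq:cheb}, we may also replace $T_{n+1}$ by $\frac{n+1}{n-1}T_{n-1}$ in $f_1$. We therefore assume that $f_0,f_1\in P_{n-1}$, and we set $F=\|f_0\|+\|f_1\|$.

In each of three cases we write the equation in the form \eqref{eq:bvp4}, with $g_0,g_1,g_2$ containing two unknown numbers $\tau_0,\tau_1$, in such a way that
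\[
\|g_0\|+\|g_1\|+\|g_2\|\le C\cN,\qquad\cN\bydef F+|\tau_0|+|\tau_1| .
\]
In Cases 1 and 2 this holds with $C=1$. By Lemma~\ref{lem:bvp4}, it suffices to prove that $\cN\le CF$.

We first derive the identities used in Cases 1 and 2. If $m\in\{\pm\kappa,\pm\mu\}$, then \eqref{eq:shift} and the boundary conditions give $\br{\cA\psi}_m=-m^2\psi''(1)-m\psi'''(1)$. Applying $\br\cdot_m$ to \eqref{eq:bvp4}, we obtain
\begin{equation}\label{eq:nodes}
\Psi(m)\bydef\kappa\br{g_0}_m+m\br{g_1}_m+\frac{m^2}\mu\br{g_2}_m=\alpha m+\beta m^2,\qquad m\in\{\pm\kappa,\pm\mu\},
\end{equation}
where $\alpha=g_1(1)+\mu^{-1}g_2'(1)-\psi'''(1)$ and $\beta=\mu^{-1}g_2(1)-\psi''(1)$. By \eqref{eq:reflection},
\[
\Psi(-\kappa)=\kappa\,\Xi+(-1)^ne^{-2\kappa}\Psi(\kappa),\qquad\text{where}\quad\Xi\bydef\kappa\int_{-1}^1e^{\kappa(y-1)}\Big(g_0-g_1+\frac\kappa\mu g_2\Big)dy .
\]
In view of \eqref{eq:nodes}, this reads $(1+(-1)^ne^{-2\kappa})\alpha=(1-(-1)^ne^{-2\kappa})\kappa\beta-\Xi$. Lemma~\ref{lem:bvp4} bounds $\psi''(1)$, and $|\Xi|\le\cN$. Hence
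\begin{equation}\label{eq:alphabeta}
|\beta|\le\frac{C\cN}{|\mu|},\qquad\qquad|\alpha|\le C\Big(|\Xi|+\frac{\kappa}{|\mu|}\,\cN\Big)\le C\cN .
\end{equation}

Let $\varepsilon$ be a small number, to be fixed in Case 1, and let $\delta$ be given by Lemma~\ref{lem:ratio}. A further number $\delta'\in(0,1)$ will be fixed in Case 2.

\medskip
\noindent\emph{Case 1: $|\mu|\le\delta n^2/2$.} We take $g_0=f_0+\tau_0T_n$ and
\[
(g_1,g_2)=(f_1+\tau_1T_{n-1},\,0)\quad\text{for KS},\qquad\qquad(g_1,g_2)=(f_1,\,\tau_1T_n)\quad\text{for KMM}.
\]
Lemma~\ref{lem:ratio} applies on all of $\cD$, where $\gamma(m)\le2\gamma(\mu)$. Dividing \eqref{eq:nodes} by $\Phi_n(m)$, we get
\begin{equation}\label{eq:system}
\kappa\tau_0+\tau_1w(m)=G(m)\bydef\frac{\alpha m+\beta m^2-\kappa\br{f_0}_m-m\br{f_1}_m}{\Phi_n(m)},\qquad m\in\{\kappa,\mu\},
\end{equation}
where $w(m)=m\Phi_{n-1}(m)/\Phi_n(m)$ for KS and $w(m)=m^2/\mu$ for KMM. By \eqref{eq:alphabeta} and Lemma~\ref{lem:ratio}(a),(b),
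\begin{equation}\label{eq:G}
|G(m)|\le C|m|\,\gamma(\mu)\,(F+\varepsilon\cN),\qquad m\in\cD .
\end{equation}
We claim that $|w[\kappa,\mu]|\ge\gamma(\mu)/4$. For KMM this is clear, since $w[\kappa,\mu]=(\mu+\kappa)/\mu$. For KS, let $w_0(m)=m^2/(n+\sqrt{n^2+m^2})=\sqrt{n^2+m^2}-n$. Then
\[
|w_0[\kappa,\mu]|=\frac{|\mu+\kappa|}{\big|\sqrt{n^2+\mu^2}+\sqrt{n^2+\kappa^2}\big|}\ge\frac{\gamma(\mu)}2 .
\]
By Lemma~\ref{lem:ratio}(c), $|w-w_0|\le4\varepsilon|\mu|\gamma(\mu)$ on $\cD$, so the claim follows from \eqref{eq:dd} if $\varepsilon\le1/128$.

Subtracting the two equations \eqref{eq:system} gives $\tau_1w[\kappa,\mu]=G[\kappa,\mu]$. By \eqref{eq:dd} and \eqref{eq:G}, it follows that $|\tau_1|\le C(F+\varepsilon\cN)$. By \eqref{eq:cheb}, $\Phi_j(\kappa)$ is positive and increasing in $j$, so $|w(\kappa)|\le\kappa$ for both methods. The equation at $m=\kappa$ then gives the same bound for $\tau_0$. Thus $\cN\le C(F+\varepsilon\cN)$ with $C$ independent of $\varepsilon$, and we fix $\varepsilon$ with $C\varepsilon\le1/2$.

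\medskip
\noindent\emph{Case 2: $|\mu|>\delta n^2/2$ and $\kappa\le\delta'n^2$.} Here the constants may depend on $\delta$, which is now fixed, but not on $\delta'$. We take $g_0=f_0+\tau_0T_n$, $g_1=f_1+\tau_1q$ and $g_2=0$, where $q=T_{n-1}$ for KS and $q=T_n'/n^2$ for KMM. In both cases $\|q\|=1$. Since $\Phi_n(\kappa)\ge n^2/\kappa\ge1/\delta'$ and $0<\Phi_j(\kappa)\le\Phi_n(\kappa)$ for $j\le n$, equation \eqref{eq:nodes} at $m=\kappa$ gives
\begin{equation}\label{eq:tau0}
|\tau_0|\le F+|\tau_1|+C\delta'\cN .
\end{equation}

Next we show that the tau terms contribute little to $\alpha$. With $y=\cos\vartheta$, a primitive of $T_j$ is $-(j\sin j\vartheta\sin\vartheta+\cos j\vartheta\cos\vartheta)/(j^2-1)$. Hence each of $T_n$ and $q$ has a primitive $V$ with $|V(y)|\le C(n^{-2}+n^{-1}\sqrt{1-y^2})$, and an integration by parts gives
\[
\Big|\kappa\int_{-1}^1e^{\kappa(y-1)}V'\,dy\Big|\le C\Big(\frac\kappa{n^2}+\frac{\sqrt\kappa}n\Big)\le C\sqrt{\delta'} .
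\]
Thus $|\Xi|\le F+C\sqrt{\delta'}\,\cN$. As $\kappa/|\mu|\le2\delta'/\delta$, \eqref{eq:alphabeta} yields $|\alpha|\le CF+C\sqrt{\delta'}\,\cN$.

Finally, subtracting the equations \eqref{eq:nodes} at $m=\pm\mu$ eliminates $\beta$:
\[
\frac{\br{g_1}_\mu+\br{g_1}_{-\mu}}2=\alpha-\frac\kappa\mu\cdot\frac{\br{g_0}_\mu-\br{g_0}_{-\mu}}2 .
\]
The coefficient of $\tau_1$ on the left is $E_{n-1}\big((n-1)^4/(4\mu^2)\big)$ for KS and $\frac12\Theta_n\big(n^4/(4\mu^2)\big)$ for KMM. By \eqref{eq:lower}, its modulus is at least $1$. Since $|\Phi_j(\pm\mu)|\le\varphi(1/\delta)$ for $j\le n$, we get $|\tau_1|\le CF+C\sqrt{\delta'}\,\cN$. Together with \eqref{eq:tau0}, this gives $\cN\le CF$ once $\delta'$ is fixed small enough.

\medskip
\noindent\emph{Case 3: $\kappa>\delta'n^2$.} The constants may now depend on $\delta'$ as well. Let $\partial=(2/n^2)D$. We set $q=\partial T_{n-1}$ and $s=1$ for KS, and $q=\partial^2T_n$ and $s=2$ for KMM, so that $\|q\|\le2$. We take $g_1=g_2=0$ and
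\[
g_0=\tilde f+\tau_0T_n+\tau_1q,\qquad\text{where}\quad\tilde f=f_0+f_1'/\kappa,\quad\|\tilde f\|\le F/\delta' .
\]
Let $z=n^4/(4\mu^2)$ and $\zeta=n^4/(4\kappa^2)$. The point $(z,\zeta)$ lies in the compact set defined by $\re z\ge0$ and $|z|\le\zeta\le(2\delta')^{-2}$. The operator $\cA=\kappa^2\mu^2(1-\zeta\partial^2)(1-z\partial^2)$ is inverted on $P_n$ by a terminating Neumann series, so
\[
\kappa\mu^2\psi=\sum_{p\ge0}\sigma_p(z,\zeta)\,\partial^{2p}g_0 .
\]
The boundary conditions thus become $\ell_0(g_0)=\ell_1(g_0)=0$, where $\ell_r(g)=\sum_p\sigma_p(z,\zeta)\,(\partial^{2p+r}g)(1)$. By \eqref{eq:limit}, we have $|\ell_r(\tilde f)|\le CF$, and
\[
\begin{pmatrix}\ell_0(T_n)&\ell_0(q)\\ \ell_1(T_n)&\ell_1(q)\end{pmatrix}\longrightarrow\begin{pmatrix}Y_0&Y_s\\ Y_1&Y_{s+1}\end{pmatrix}\qquad\text{as }n\to\infty,
\]
uniformly on the compact set. The limit has determinant $-W_s$, which does not vanish there by Lemma~\ref{lem:determinants}. For large $n$ the matrix on the left therefore has a uniformly bounded inverse, and $|\tau_0|+|\tau_1|\le CF$.
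\end{proof}

\begin{theorem}[\bf Resolvent estimate]\label{th:resolvent}
There are $N_0$ and $C$, depending only on $L_1$ and $L_2$, such that \eqref{eq:key} holds for both KS and KMM, for all $N\ge N_0$ and all Fourier cutoffs $M_1,M_2$.
\end{theorem}

\begin{proof}
We may assume that $\lambda\ne0$, since the case $\lambda=0$ follows by replacing $g$ with $g+\lambda v$ and letting $\lambda\downarrow0$. Fix a Fourier mode and let $\mu=\sqrt{\kappa^2+\lambda}$, so that $|\mu|^2\ge\max(\kappa^2,|\lambda|)$. We split all polynomials into even and odd parts, and let $n\in\{N-1,N\}$ have the parity of the unknown.

The components $v_1,v_2$ for $k=0$, and $v^\perp$ for $k\ne0$, satisfy the hypotheses of Lemma~\ref{lem:tau2}. For $k\ne0$, \eqref{eq:stream} gives $\cC(\lambda v-\Delta v)=\cA\psi$. Hence $\psi$ satisfies the hypotheses of Lemma~\ref{lem:tau4} with $f_0=g_3$ and $f_1=ig^\parallel$, taken in the appropriate parities. In every mode we obtain
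\[
(1+|\mu|)^2\|v_k\|+(1+|\mu|)\big(\kappa\|v_k\|+\|v_k'\|\big)\le C\|g_k\| .
\]
Summing over $k$ gives \eqref{eq:key}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:semigroup}, for $N\ge N_0$ the spectrum of $A_\bN$ lies in the fixed sector $|\arg(\lambda+\omega)|>\theta$. This depends on the precise form of \eqref{eq:Z}. The direct Chebyshev tau method for the fourth-order equation corresponds to $\cZ_n=\spn\{T_n,T_{n-2}\}$, and it is the one that produces spurious unstable eigenvalues \cite{GO,CW}.
\end{remark}

\section{Applications to the Navier--Stokes equations}\label{sec:applications}

We now prove convergence for \eqref{eq:NS}, first in continuous and then in discrete time. Throughout, $u_0$ is admissible and $f$ is smooth on $[0,\infty)\times\overline\Omega$. No further compatibility condition is imposed at $t=0$. We use the following classical facts (see \cite{Heywood,Sohr}). Problem \eqref{eq:NS} has a unique maximal strong solution $u\in C([0,T^*);H^2)$. It is smooth on $(0,T^*)\times\overline\Omega$, and it is unbounded on $(0,T^*)\times\Omega$ if $T^*<\infty$. With $F=f-B(u)$, it satisfies
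\begin{equation}\label{eq:mild}
u(t)=u_0+\int_0^tS(t-s)\big(\nu\Delta u_0+F(s)\big)\,ds .
\end{equation}

\begin{lemma}\label{lem:regularity}
We have $u\in C([0,T^*);X^1)$.
\end{lemma}

\begin{proof}
Only the behaviour near $t=0$ is in question. By \eqref{eq:B} and Lemma~\ref{lem:linear}, for small $T_0$ the map
\[
v\mapsto u_0+\int_0^tS(t-s)\big(\nu\Delta u_0+f-B(v)\big)\,ds
\]
is a contraction of the closed unit ball around $u_0$ in $C([0,T_0];X^1)$. Let $v$ be its fixed point. Since $u$ and $\nabla v$ are bounded, $\|B(u)-B(v)\|_{L^2}$ is at most a constant times $\|u-v\|_{H^1}$. Moreover, $\|S(t)\|_{L^2\to H^1}\le C(\nu t)^{-1/2}$. The Gronwall argument of Lemma~\ref{lem:nonlinear}, applied in $H^1$, gives $u=v$ on $[0,T_0]$.
\end{proof}

We assume from now on that the initial values $u_\bN(0)\in V_\bN$ satisfy $\|u_\bN(0)-u_0\|_2\to0$ as $\bN\to\infty$. By Lemma~\ref{lem:approx}, one such choice is $u_\bN(0)=\cQ_\bN u_0$.

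\subsection{The semi-discrete methods}

\begin{theorem}\label{th:semi}
Let $u_\bN$ be given by KS or by KMM.
\begin{enumerate}
\item[\rm(i)] Let $T<T^*$. If $\min(M,N)$ is large enough, then $u_\bN$ exists on $[0,T]$, and $\sup_{[0,T]}\|u_\bN-u\|_1\to0$ as $\bN\to\infty$. In particular, $u_\bN\to u$ and $\nabla u_\bN\to\nabla u$ uniformly on $[0,T]\times\overline\Omega$.
\item[\rm(ii)] Suppose in addition that $u$ and $p$ are smooth on $[0,T]\times\overline\Omega$. For the same resolutions, and for all $w\in C^1([0,T];V_\bN)$ and $q\in C([0,T];\Pi_\bN)$,
\[
\sup_{[0,T]}\|u_\bN-u\|_1\le C_T\Big(\|u_\bN(0)-u_0\|_2+\sup_{[0,T]}\big(\|u-w\|_2+\|\partial_t(u-w)\|_0+\|\nabla(p-q)\|_0\big)\Big).
\]
If $u_\bN(0)=\cQ_\bN u_0$, the error is $O(M^{-s}+N^{-s})$ for every $s$.
\item[\rm(iii)] Conversely, let $T>0$. If along some sequence $\bN\to\infty$ the solutions $u_\bN$ exist and are uniformly bounded on $[0,T]\times\Omega$, then $T<T^*$.
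\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:regularity}, $G=\nu\Delta u_0+F$ belongs to $C([0,T];X^0)$. Comparing \eqref{eq:utilde} with \eqref{eq:mild}, we get
\[
\|\tilde u_\bN(t)-u(t)\|_1\le C_T\|u_\bN(0)-u_0\|_2+\Big\|\int_0^t\big(S_\bN(t-s)-S(t-s)\big)G(s)\,ds\Big\|_1 .
\]
By Lemma~\ref{lem:linear}, this tends to zero uniformly on $[0,T]$, and Lemma~\ref{lem:nonlinear} applies.

(ii) Let $e_0=u_\bN(0)-w(0)$. Since $F=\partial_tu-\nu\Delta u+\nabla p$, since $\bP_\bN\nabla q=0$, and since $\cI_\bN$ is the identity on $X_\bN$, we have
\[
\tilde u_\bN(t)-w(t)=e_0+\int_0^tS_\bN(t-s)\big(\nu\Delta e_0+(\partial_s-\nu\Delta)(u-w)+\nabla(p-q)\big)\,ds .
\]
The estimate follows from \eqref{eq:semigroup} and Lemma~\ref{lem:nonlinear}. For the rate, take $w=\cQ_\bN u$, let $q$ be the truncation of $p$, and apply Lemma~\ref{lem:approx} to $u$ and $\partial_tu$.

(iii) If $T^*\le T$, then (i) shows that $u$ is bounded on $[0,T^*)\times\Omega$, which is impossible.
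\end{proof}

\begin{remark}
If $u$, $\partial_tu$ and $p$ extend holomorphically to a fixed complex neighbourhood of $\overline\Omega$, with bounds uniform in time, then their coefficients decay exponentially. For $u_\bN(0)=\cQ_\bN u_0$, the error in {\rm(ii)} is then exponentially small in $\min(M,N)$.
\end{remark}

\subsection{The fully discrete methods}

As in \cite{KMM}, we treat the viscous term by the Crank--Nicolson rule and the other terms by the second-order Adams--Bashforth rule. Let $h>0$ be the time step, $t_j=jh$ and $u^0=u_\bN(0)$. The proof of Lemma~\ref{lem:residual} applies unchanged to the time-discrete equations, and both methods take the form
\begin{equation}\label{eq:CNAB}
u^{j+1}\in V_\bN,\qquad\frac{u^{j+1}-u^j}h-\frac\nu2\Delta(u^{j+1}+u^j)-\frac32H^j+\frac12H^{j-1}\in\cR_\bN ,
\end{equation}
where $H^j=\cI_\bN(f(t_j)-B(u^j))$. The first step uses $H^{-1}=H^0$. For $N\geq N_0$, Lemma~\ref{lem:semigroup} shows that \eqref{eq:CNAB} determines $u^{j+1}$ uniquely for every $h>0$.

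\begin{theorem}\label{th:full}
Let $T<T^*$. For both KS and KMM,
\[
\max_{t_j\le T}\|u^j-u(t_j)\|_1\longrightarrow0\qquad\text{as }h\to0\text{ and }\bN\to\infty,
\]
with no relation between $h$, $M_1$, $M_2$ and $N$. Suppose in addition that $u$ and $p$ are smooth on $[0,T]\times\overline\Omega$ and that $u^0=\cQ_\bN u_0$. Then for every $s$ there is $C_s$, independent of $h$ and $\bN$, such that
\[
\|u^j-u(t_j)\|_1\le C_s\big(h^2t_j^{-1/2}+M^{-s}+N^{-s}\big),\qquad0<t_j\le T,
\]
whenever $h$ is small enough and $\min(M,N)$ is large enough.
\end{theorem}

\begin{proof}
Let $\varrho(x)=(2+x)/(2-x)$. The discrete analogue of $S_\bN$ is
\[
R_l\bydef\varrho(\nu hA_\bN)^l\big(1-\tfrac12\nu hA_\bN\big)^{-1}\bP_\bN\cI_\bN=\frac1{2\pi i}\int_\Gamma\frac{\varrho(\nu h\lambda)^l}{1-\frac12\nu h\lambda}\,(\lambda-A_\bN)^{-1}\bP_\bN\cI_\bN\,d\lambda .
\]
For $x\in\Gamma$ we have $|\varrho(x)|^2=1-8|\re x|/|2-x|^2\le\exp(-c|x|/(1+|x|)^2)$. By \eqref{eq:semigroup},
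\begin{equation}\label{eq:Rl}
\|R_lg\|_1\le\frac{C\|g\|_0}{\sqrt{\nu h}}\int_0^\infty\exp\Big(-\frac{clx}{(1+x)^2}\Big)\frac{dx}{(1+x)\sqrt x}\le\frac{C\|g\|_0}{\sqrt{\nu t_{l+1}}} ,
\end{equation}
where we used that the integrals over $(0,1)$ and $(1,\infty)$ are equal, by the substitution $x\mapsto1/x$.

Let $\tilde F^i=\frac32F(t_i)-\frac12F(t_{i-1})$ for $i\ge1$, and $\tilde F^0=F(0)$. Let $\tilde u^j$ solve the linear scheme obtained from \eqref{eq:CNAB} by replacing $\frac32H^j-\frac12H^{j-1}$ with $\cI_\bN\tilde F^j$, starting from $u^0$. Explicitly,
\begin{equation}\label{eq:utildej}
\tilde u^j=u^0+h\sum_{i<j}R_{j-1-i}\big(\nu\Delta u^0+\tilde F^i\big).
\end{equation}
Set $d_j=\|\tilde u^j-u(t_j)\|_1$ and $\epsilon_j=\|u^j-\tilde u^j\|_1$. If $\epsilon_i+d_i\le1$ for all $i<j$, then \eqref{eq:B} and \eqref{eq:Rl} give $\epsilon_j\le C_Th\sum_{i<j}t_{j-i}^{-1/2}(\epsilon_i+d_i)$. We apply the inequalities of H\"older and Gronwall for sums, as in Lemma~\ref{lem:nonlinear}, and argue by induction on $j$. Provided that $\max_jd_j$ is small enough, we obtain
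\begin{equation}\label{eq:discretegronwall}
\max_{t_j\le T}\epsilon_j\le C_T\max_{t_j\le T}\,h\sum_{i<j}t_{j-i}^{-1/2}d_i .
\end{equation}
It remains to estimate $d_j$.

For $t_l\le T$, the operator $h\sum_{i<l}R_i$ is given by the same contour integral with the scalar factor $(\varrho(\nu h\lambda)^l-1)/(\nu\lambda)$. On $\Gamma$ this factor is bounded by $\min(T,2/(\nu|\lambda|))$. For each $\lambda\in\Gamma$, its difference from $(e^{\nu t_l\lambda}-1)/(\nu\lambda)$ tends to zero with $h$, uniformly in $l$. By Lemma~\ref{lem:linear} and dominated convergence,
\[
\max_{t_l\le T}\Big\|h\sum_{i<l}R_ig-\int_0^{t_l}S(t)g\,dt\Big\|_1\longrightarrow0\qquad\text{for every }g\in X^0 .
\]
Since $t\mapsto\int_0^tS(s)g\,ds$ is uniformly continuous in $X^1$, it follows that
\[
\max_{t_j\le T}\Big\|h\sum_{i<j}R_{j-1-i}G(t_i)-\int_0^{t_j}S(t_j-t)G(t)\,dt\Big\|_1\longrightarrow0
\]
whenever $G=\mathbf 1_{[a,T]}\,g$. By linearity, uniform approximation and \eqref{eq:Rl}, the same holds for every $G\in C([0,T];X^0)$. We take $G=\nu\Delta u_0+F$ and note that $\max_i\|\nu\Delta u^0+\tilde F^i-G(t_i)\|_0\to0$. Comparing \eqref{eq:utildej} with \eqref{eq:mild} gives $\max_jd_j\to0$, and \eqref{eq:discretegronwall} proves the first claim.

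In the smooth case, let $w^i=\cQ_\bN u(t_i)$, let $q$ be the truncation of $p$, and let $\eta_s=M^{-s}+N^{-s}$. Then $\tilde u^j-w^j=h\sum_{i<j}R_{j-1-i}\,g^i$, where
\[
g^i=\tilde F^i-\frac{w^{i+1}-w^i}h+\frac\nu2\Delta(w^{i+1}+w^i)-\nabla q(t_i+\tfrac h2).
\]
Taylor's formula and Lemma~\ref{lem:approx} give $\|g^0\|_0\le C_s(h+\eta_s)$, and $\|g^i\|_0\le C_s(h^2+\eta_s)$ for $i\ge1$. Hence $d_0\le C_s\eta_s$ and, by \eqref{eq:Rl}, $d_j\le C_s(h^2t_j^{-1/2}+\eta_s)$ for $j\geq1$. Since $h\sum_{0<i<j}t_{j-i}^{-1/2}t_i^{-1/2}\le C$, the second claim follows from \eqref{eq:discretegronwall}.
\end{proof}

\section{Conclusion}

We have shown that the Kleiser--Schumann and Kim--Moin--Moser algorithms are stable in the $\ell^1$ norm of the Fourier--Chebyshev coefficients, and that they converge on the whole lifespan of a strong solution of the 3D Navier--Stokes equations. The results concern the velocity of a flow driven by a prescribed force or mean pressure gradient. We have not estimated the discrete pressure or treated flows with prescribed flux. The threshold $N_0$ has not been made explicit, and the constants $C_T$ deteriorate as $\nu\to0$ or $T\to\infty$, so the theorems do not prescribe a resolution for a turbulent computation. Explicit constants in Theorem~\ref{th:resolvent} would be a first step towards a posteriori error bounds for existing channel flow codes. Another natural question is whether the approach extends to pipe and Taylor--Couette flow, where the radial operators have variable coefficients.

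\section{Appendix}\label{sec:appendix}

This appendix contains the proof of Lemma~\ref{lem:determinants}. The first coefficients are $c_1=2$, $c_2=\frac43$, $c_3=\frac8{15}$ and $c_4=\frac{16}{105}$. From \eqref{eq:W},
\begin{equation}\label{eq:Y}
Y_0=\frac{\zeta E(\zeta)-zE(z)}{\zeta-z},\qquad Y_1=\frac{\zeta\Theta(\zeta)-z\Theta(z)}{\zeta-z},\qquad Y_2=E[z,\zeta],\qquad Y_3=\Theta[z,\zeta].
\end{equation}

\subsection{The Kim--Moin--Moser determinant \boldmath$W_2$\unboldmath}

Fix $\zeta\ge0$. Since $Y_0=E(\zeta)+zY_2$ and $Y_1=\Theta(\zeta)+zY_3$, we have $W_2=\Theta(\zeta)E[z,\zeta]-E(\zeta)\Theta[z,\zeta]$. As a function of $z$, this is the locally uniform limit of
\[
\Theta_n(\zeta)E_n[z,\zeta]-E_n(\zeta)\Theta_n[z,\zeta]=\frac{E_n(\zeta)\Theta_n(z)-\Theta_n(\zeta)E_n(z)}{\zeta-z}=E_n(z)E_n(\zeta)\sum_l\frac{a_l}{(z+x_l)(\zeta+x_l)},
\]
where we used \eqref{eq:HB}. The last sum is positive for $z>0$ and has nonzero imaginary part for $z\notin\R$. These functions therefore have no zeros in $\mathbb C\setminus(-\infty,0]$. Moreover,
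\[
W_2(0,\zeta)=\sum_{j\ge1}(2c_{2j}-c_{2j+1})\zeta^{j-1}>0 .
\]
By Hurwitz's theorem, $W_2(z,\zeta)\ne0$ for all $z\notin(-\infty,0)$.

\subsection{The Kleiser--Schumann determinant \boldmath$W_1$\unboldmath\ for \boldmath$|z|\le11$\unboldmath}

Write $W_1=\sum_{i,j}w_{ij}z^i\zeta^j$, where $w_{00}=c_1^2-c_2=\frac83$. We claim that
\begin{equation}\label{eq:wij}
w_{ij}=\frac{c_{2i}c_{2j}-\frac34c_{2d+2}}{2d(2d+1)},\qquad d=i+j\ge1 .
\end{equation}
By symmetry we may take $i\le j$. The coefficient of $z^i\zeta^j$ in $\sigma_p\sigma_{d-p}$ is the number of integers $r\in[0,i]$ with $r\le p\le d-r$. Hence $w_{ij}=\sum_{r=0}^is_r$, where
\[
s_r=\sum_{p=r}^{d-r}\big(c_{2p+1}c_{2d-2p+1}-c_{2p}c_{2d-2p+2}\big)=\sum_{l=2r}^{2d+1-2r}(-1)^{l+1}c_lc_{2d+2-l} .
\]
Extend the relation $c_{l-1}=(l-\frac12)c_l$ by setting $c_{-1}=-\frac12$ and $c_{-2}=\frac34$. It gives
\[
(2d+1)c_lc_{2d+2-l}=c_{l-1}c_{2d+2-l}+c_lc_{2d+1-l},
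\]
so the sum defining $s_r$ telescopes:
\[
(2d+1)s_r=c_{2r}c_{2d+1-2r}-c_{2r-1}c_{2d+2-2r}=(2d+2-4r)\,c_{2r}c_{2d+2-2r}=\frac{c_{2r}c_{2d-2r}-c_{2r-2}c_{2d+2-2r}}{2d} .
\]
Summing over $r$ proves \eqref{eq:wij}.

We have $c_{l+l'}\le c_lc_{l'}$ for $l,l'\geq0$, and $c_{2i+2}\le\frac4{35}c_{2i}$ for $i\ge1$. For $i\ge1$, the numerator in \eqref{eq:wij} therefore lies between $\frac{32}{35}c_{2i}c_{2j}$ and $c_{2i}c_{2j}$. By symmetry all the $w_{ij}$ are positive, so $W_1>0$ for $z\ge0$. Moreover, the functions $w_i(\zeta)=\sum_jw_{ij}\zeta^j$ satisfy
\[
0<w_i(\zeta)\le\frac{35}{32}\,\frac{c_{2i}}{c_2}\,w_1(\zeta)\le\frac56\,c_{2i}\,w_1(\zeta),\qquad i\ge1 .
\]
Now let $z=\rho e^{\mathrm i\vartheta}$ with $0<\rho\le11$ and $0<\vartheta\le\pi/2$. Then $\sin2\vartheta\ge0$ and $\sin3\vartheta\ge-\sin\vartheta$. We also have $\sin l\vartheta\ge-\frac l2\sin\vartheta$ for all $l\geq4$, because $\sin l\vartheta<0$ forces $\vartheta>\pi/l$ and hence $\sin\vartheta>2/l$. Therefore
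\[
\im W_1\ge w_1(\zeta)\,\rho\sin\vartheta\,\Big(1-\frac56\Big(11^2c_6+\sum_{l\ge4}\frac l2\,11^{l-1}c_{2l}\Big)\Big).
\]
Here $c_6=\frac{64}{10395}$, $c_8=\frac{256}{2027025}$ and $c_{10}=\frac4{323}c_8$. Thus $11^2c_6<0.75$, the terms with $l=4$ and $l=5$ are less than $0.34$ and $0.06$, and each later term is at most $\frac19$ of the previous one. The inner bracket is less than $1.16<\frac65$, so $\im W_1>0$. The case $\im z<0$ follows by conjugation.

\subsection{The Kleiser--Schumann determinant \boldmath$W_1$\unboldmath\ for \boldmath$|z|\ge11$\unboldmath}

Write $\zeta=a^2$ and $z=b^2$, with $a\ge|b|\ge\sqrt{11}$ and $|\arg b|\le\pi/4$, and let $G(x)=x\varphi(x)$. With $\alpha=\zeta\Theta(\zeta)-z\Theta(z)$ and $\beta=aE(\zeta)-bE(z)$, we have $G(\pm a)-G(\pm b)=\alpha\pm\beta$. By \eqref{eq:Y}, $(\zeta-z)^2W_1=\alpha^2-\beta^2+(a-b)^2E(\zeta)E(z)$. Dividing by $(a-b)^2$, and using continuity when $a=b$, we get
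\begin{equation}\label{eq:crossratio}
(a+b)^2\,W_1=E(\zeta)E(z)-G[a,b]\,G[-a,-b] .
\end{equation}
We show that the first term on the right has the larger modulus.

For $\re x>0$, termwise integration gives
\[
\varphi(-x)=\frac1x\int_0^\infty e^{-s/x}\cos(2\sqrt s)\,ds,\qquad G'(-x)=\frac1{x^2}\int_0^\infty se^{-s/x}\cos(2\sqrt s)\,ds .
\]
Hence $|\varphi(-a)|\le1$ and $|G'(-x)|\le|x|^2/(\re x)^2$. For $x=(1-s)a+sb$ with $0\le s\le1$, we have $|\im x|\le s\re b\le s\re x$. It follows that
\[
|G[-a,-b]|\le\int_0^1(1+s^2)\,ds=\frac43 .
\]
Next, $|\sigma_i(a,b)|\le a^i+i|b|a^{i-1}$, and the recurrence for the $c_i$ gives $x\varphi'(x)=x\varphi(x)+\frac12(\varphi(x)-1)$. Thus
\[
|G[a,b]|=\Big|\sum_ic_i\sigma_i(a,b)\Big|\le\varphi(a)+|b|\varphi'(a)\le\big(|b|+\tfrac32\big)\varphi(a).
\]

The first six terms of the series show that $\varphi(a)\ge\varphi(3)>50$, so $E(\zeta)=\frac12(\varphi(a)+\varphi(-a))\ge0.49\,\varphi(a)$. Finally, for $\re z\ge0$ the product in \eqref{eq:HB} gives
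\[
|E_n(z)|^2\ge\prod_l\Big(1+\frac{|z|^2}{x_l^2}\Big)\ge|z|^2\sum_l\frac1{x_l^2}=|z|^2\big(E_n'(0)^2-E_n''(0)\big).
\]
Letting $n\to\infty$, we find $|E(z)|^2\ge(c_2^2-2c_4)|z|^2=\frac{464}{315}|z|^2$, so that $|E(z)|\ge1.21\,|b|^2$. Inserting these four bounds into \eqref{eq:crossratio} yields
\[
|a+b|^2\,|W_1|\ge\varphi(a)\Big(0.49\cdot1.21\,|b|^2-\frac43|b|-2\Big).
\]
At $|b|=\sqrt{11}$ the bracket exceeds $6.52-6.43>0$, and it increases for larger $|b|$. This completes the proof of Lemma~\ref{lem:determinants}. \qed

\end{document}
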